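\documentclass[11pt,leqno]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\vn}{\vec{n}}
\newcommand{\vm}{\vec{m}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\Om}{\Omega}
\newcommand{\oW}{\overline{W}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\cof}{cof}
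\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\imT}{im_{T}}

\begin{document}

\title{Relaxation of planar elastic and nematic energies without polyconvexity, and a counterexample in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the energy of a nematic elastomer, made of an elastic term with a constraint on the determinant and an Oseen--Frank term in the deformed configuration. Its relaxation is known when the quasiconvexification of the elastic density is polyconvex. We remove that assumption in dimension two, for orientation-preserving deformations in $W^{1,p}$ with $p\ge2$ and for incompressible ones with $p>2$. In particular, for planar hyperelastic energies with the same growth, $W^{1,p}$-quasiconvexity is necessary and sufficient for weak lower semicontinuity. The main tool is a way of changing boundary values that respects the constraint; it is based on branched coverings. We also show that, in every dimension $n\ge11$, the known relaxation formula becomes false if the polyconvexity assumption is simply deleted, because Lipschitz and Sobolev test functions give different envelopes.
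\end{abstract}

\section{Introduction}

A nematic elastomer is a rubber-like solid whose polymer chains carry rod-shaped molecules with a preferred local direction. Its state is described by a deformation $u:\Om\to\R^n$ and a unit vector field $\vn$, the director, defined on the deformed body. Following Barchiesi and DeSimone \cite{BaDe} (see also \cite{BHM,MO}), we take the energy
\[
 I(u,\vn)=\int_\Om W(Du(x),\vn(u(x)))\,\dd x+\int_{u(\Om)}V(\vn(y),D\vn(y))\,\dd y .
\]
In a compressible material, $W(F,\vn)$ is infinite for $\det F\le0$ and blows up as $\det F\to0$. In an incompressible one, it is infinite unless $\det F=1$. Without convexity assumptions, minimizing sequences may develop microstructure, and the macroscopic behaviour is given by the relaxation of $I$.

The constraint puts the problem outside the classical theory of relaxation. For densities independent of $\vn$ and with $p$-growth, $p\ge n$, Conti and Dolzmann \cite{CD} proved that the relaxed density is the quasiconvexification $W^{qc}$, \emph{provided that $W^{qc}$ is polyconvex}. Under the same proviso, Mora-Corral and Oliva \cite[Th.~8.1]{MO} proved that, for $p>n-1$ and in the absence of cavitation, the relaxation of $I$ is
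\begin{equation}\label{eq:MO}
 \int_\Om W^{qc}(Du,\vn\circ u)\,\dd x+\int_{u(\Om)}V^{tqc}(\vn,D\vn)\,\dd y ,
\end{equation}
where $V^{tqc}$ is the tangential quasiconvexification. The extensions to Carath\'eodory integrands by Cicalese and Fusco \cite{CF} and to Orlicz growth by Scilla and Stroffolini \cite{SS} also assume polyconvexity.

That assumption supplies the lower bound. The classical proof of the lower bound modifies a sequence converging to an affine map so that it takes affine boundary values, and it is pointed out in \cite{CD} that no such construction was known under a constraint on the determinant. In the plane, there is one for uniformly bi-Lipschitz sequences \cite{BK} and one for uniformly quasiconformal sequences \cite{BKa}, but a bound on the energy gives neither property. Astala \emph{et al.}\ \cite{AFGKK} obtained planar lower semicontinuity results under a strengthened notion of quasiconvexity. The general question is closely related to the first problem in Ball's list \cite{Ball}.

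In this paper we compute the relaxation for $n=2$ with no convexity assumption on $W$ or on its envelopes. We allow $p\ge2$ in the compressible case and $p>2$ in the incompressible case. The relaxation has the form \eqref{eq:MO}, with $W^{qc}$ replaced by a density $\oW$ given by a cell formula (Theorem \ref{th:main}). If $V$ grows with an exponent $s>2$, or if $W$ depends on $\vn$ only through terms of lower order, then $\oW$ is
\[
 Q_pW(F,\vm)=\inf\Big\{\fint_B W(D\vp,\vm)\,\dd x:\ \vp\in W^{1,p}(B,\R^n),\ \vp(x)=Fx\text{ on }\partial B\Big\},
\]
where $B$ is the unit ball. This is the envelope associated with the $W^{1,p}$-quasiconvexity of Ball and Murat \cite{BM}. It follows that their condition characterizes weak lower semicontinuity in planar hyperelasticity, under our growth conditions (Corollary \ref{co:elastic}).

The test functions in $W^{qc}$ are Lipschitz, and one may ask whether the theorem of \cite{MO} holds verbatim without polyconvexity. It does not. For $n\ge11$ and $p\ge2(n-1)$ we construct densities that satisfy all its other assumptions and for which \eqref{eq:MO} is not the relaxation (Theorem \ref{th:counter}). Lavrentiev gaps in elasticity were known for cavitating maps \cite{BM} and for particular boundary value problems \cite{FHM,AKM,BHMR}. Here the gap occurs for affine boundary values and continuous deformations.

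Several questions remain open. We do not find the relaxation for $n\ge3$, for $1<p<2$, or for incompressible materials with $p=2$. In the plane, we do not know whether $Q_pW=W^{qc}$ always holds, nor whether $\oW=Q_pW$ always holds when $s\le2$.

We now explain the main construction. Let $u_j\to\id$ have bounded energy in a disc. We never interpolate between two maps, and we never invert $u_j$. Locally, each new map is $u_j$ composed on both sides with changes of variables, so its Jacobian is positive and its energy is bounded linearly by that of $u_j$. First we collapse the boundary of the disc to a point, which gives maps of a sphere. This needs badly distorted changes of variables, but the distortion is confined to a region of much smaller area. Next we lift these maps to a surface of genus two and then to the hyperbolic disc, which gives extensions of $u_j$ equal to the identity far away. Finally we lift through $z\mapsto z-z^{N+1}/(N+1)$, which squeezes the transition into a thin layer. Wrapping a map close to the identity around a closed manifold and then unwrapping it is an idea of Kirby \cite{Kirby}, and the use of hyperbolic manifolds to retain bounds on the derivative is due to Sullivan \cite{Sullivan}.

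The counterexample combines a map of $\R^3$ that collapses a circle, modelled on a decomposition of Bing \cite{Bing}, with a rigid system of plane waves inspired by \v{S}ver\'ak's example \cite{Sv92}.

Sections \ref{se:notation} and \ref{se:envelopes} fix the notation, the assumptions and the envelopes. Section \ref{se:class} collects the tools on orientation-preserving maps, and Section \ref{se:cutoff} contains the change of boundary values. The lower and upper bounds are proved in Sections \ref{se:lower} and \ref{se:upper} and combined in Section \ref{se:relax}. Section \ref{se:counter}, which can be read after Section \ref{se:envelopes}, presents the counterexample.

\section{General notation}\label{se:notation}

The set $\Om\subset\R^n$ is a bounded Lipschitz domain. We write $B(x,r)$ for open balls, $B_r=B(0,r)$ and $B=B_1$. The identity map is $\id$, the identity matrix is $\Id$, and $\ell_F(x)=Fx$. The set of matrices with positive determinant is $\R^{n\times n}_+$, and for $A$ in this set we put $\langle A\rangle=\max\{|A|,|A^{-1}|\}$. We identify $\R^2$ with $\C$, so that $\mS^1$ is a multiplicative group, and write $\T=\R/\Z$. A bi-Lipschitz map $\phi$ \emph{carries} a density $f$ to a density $g$ if $(g\circ\phi)\det D\phi=f$ a.e. The letter $C$ denotes constants that may change from line to line.

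We let $\M=\R^{n\times n}_+$ in the compressible case and $\M=SL(n)$ in the incompressible case. For an open set $U$,
\[
 \A(U):=\{u\in W^{1,p}(U,\R^n): Du\in\M\text{ a.e.}\}.
\]
We always have $p\ge n$. Cavitation is then impossible, and $\A$ is the class called $\A_p$, respectively $\A^1_p$, in \cite{MO}.

\section{Assumptions and quasiconvexifications}\label{se:envelopes}

In the compressible case, we fix a convex $\theta:(0,\infty)\to[0,\infty)$ such that
\[
 \theta(t_1t_2)\le C(1+\theta(t_1))(1+\theta(t_2)),\qquad \lim_{t\to0}\theta(t)=\lim_{t\to\infty}\theta(t)/t=\infty .
\]
In the incompressible case, we put $\theta=0$. In both cases,
\[
 \Psi(F):=1+|F|^p+\theta(\det F),\qquad F\in\R^{n\times n}_+ .
\]
Iterating the inequality for $\theta$ gives $\theta(t)\le C(t+t^{-1})^C$. Hence
\begin{equation}\label{eq:Psi}
 \Psi(AFA')\le C\big(\langle A\rangle\langle A'\rangle\big)^C\,\Psi(F),\qquad A,A',F\in\R^{n\times n}_+ .
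\end{equation}
We fix $s>1$ and assume the following, for some $c>0$.
\begin{enumerate}
\item[(W)] $W:\M\times\mS^{n-1}\to[0,\infty)$ is continuous and
\[
 \tfrac1c\Psi(F)-c\le W(F,\vm)\le c\,\Psi(F),\qquad |W(F,\vm)-W(F,\vm')|\le h(|\vm-\vm'|)\,W(F,\vm),
\]
where $h\ge0$ is bounded and Borel, with $\lim_{t\to0}h(t)=h(0)=0$. We extend $W$ by infinity for $F\notin\M$.
\item[(V)] $V\ge0$ is continuous on $\{(\vm,\zeta):\vm\in\mS^{n-1},\ \zeta\in(T_{\vm}\mS^{n-1})^n\}$, and $\frac1c|\zeta|^s-c\le V(\vm,\zeta)\le c|\zeta|^s+c$.
\end{enumerate}
These are the growth and continuity assumptions of \cite{MO}, except that we omit two conditions imposed there in the compressible case: for some $q>1$,
\begin{equation}\label{eq:extra}
 |\cof F|^q\le C\,\Psi(F),\qquad \liminf_{t\to0}t^{1/(q-1)}\theta(t)>0 .
\end{equation}

\begin{defn}
$Q_pW(F,\vm)$ is the infimum of $\fint_BW(D\vp,\vm)\,\dd x$ over all $\vp\in\A(B)$ with $\vp=\ell_F$ on $\partial B$, and $W^{qc}(F,\vm)$ is the infimum over those $\vp$ that are Lipschitz. Moreover, $V^{tqc}(\vm,\zeta)$ is the infimum of $\fint_BV(\vm,\zeta+D\psi)\,\dd y$ over $\psi\in W^{1,\infty}_0(B,T_{\vm}\mS^{n-1})$.
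\end{defn}

By Vitali's covering theorem, $B$ can be replaced by any ball or cube. The function $V^{tqc}$ is upper semicontinuous.

\emph{From here to the end of Section \ref{se:relax}, $n=2$, with $p\ge2$ in the compressible case and $p>2$ in the incompressible case.} When $s\le2$, the director can change on small sets at almost no cost. The following envelope allows for this.

\begin{defn}
For $\delta>0$, let $W_\delta(F,\vm)$ be the infimum of $\fint_BW(D\vp,\nu\circ\vp)\,\dd x$ over all $\vp\in\A(B)$ and $\nu\in W^{1,s}_{\rm loc}(\R^2,\mS^1)$ such that
\[
 \vp=\ell_F\ \text{ on }\partial B,\qquad \nu=\vm\ \text{ outside }FB,\qquad \|D\nu\|_{L^s}<\delta .
\]
We set $\oW:=\sup_{\delta>0}W_\delta$.
\end{defn}

\begin{prop}\label{pr:oW}
The function $\oW$ is Borel, $\frac1c\Psi-c\le\oW\le Q_pW\le W^{qc}\le W$, and
\begin{equation}\label{eq:hW}
 \oW(F,\vm')\le\big(1+h(|\vm-\vm'|)\big)\,\oW(F,\vm).
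\end{equation}
Moreover, $\oW=Q_pW$ if $s>2$, and also if
\begin{equation}\label{eq:lower}
 \sup_{\vm,\vm'}|W(F,\vm)-W(F,\vm')|=o(\Psi(F))\quad\text{as }\Psi(F)\to\infty .
\end{equation}
\end{prop}
\begin{proof}
The means of $D\vp$ and $\det D\vp$ are $F$ and $\det F$, so the lower bound follows from Jensen's inequality. Replacing $\nu$ by $\nu\vm'/\vm$ proves \eqref{eq:hW} for $W_\delta$, hence for $\oW$. Replacing $(\vp,\nu)$ by $(A\vp,\nu\circ A^{-1})$, with $A\in\M$ near $\Id$, shows by dominated convergence that $W_\delta$ is upper semicontinuous. Thus $\oW$ is Borel.

Let $(\vp_k,\nu_k)$ be almost optimal for $W_{1/k}(F,\vm)$. Then $\Psi(D\vp_k)$ is bounded in $L^1$ and $\nu_k-\vm\to0$ in $W^{1,s}$. We must show that $W(D\vp_k,\nu_k\circ\vp_k)-W(D\vp_k,\vm)\to0$ in $L^1$. If $s>2$, this holds because $\nu_k\to\vm$ uniformly. Under \eqref{eq:lower}, the modulus of the difference is at most $\ve\Psi(D\vp_k)+C_\ve h(|\nu_k\circ\vp_k-\vm|)$ for each $\ve>0$. By the area formula,
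\[
 \int_B|\nu_k\circ\vp_k-\vm|\det D\vp_k\,\dd x=\int_{FB}|\nu_k-\vm|\,\dd y\to0 .
\]
Since $|\{\det D\vp_k<t\}|\to0$ as $t\to0$, uniformly in $k$, we get $\nu_k\circ\vp_k\to\vm$ in measure, and the claim follows.
\end{proof}

\section{Class $\A$}\label{se:class}

\subsection{Definitions and previous results}

The following properties are classical; see \cite{VG} and \cite[Ch.~5]{FG}.

\begin{prop}\label{pr:basic}
Let $u\in W^{1,2}(\Om,\R^2)$ satisfy $\det Du>0$ a.e.
\begin{enumerate}[a)]
\item $u$ is continuous. If $r<R$ and $B(x,R)\subset\Om$, the oscillation of $u$ in $B(x,r)$ is at most $C\|Du\|_{L^2}(\log (R/r))^{-1/2}$.
\item Images and preimages of null sets are null, and the area formula holds. If $U\Subset\Om$ is open, then a.e.\ $y\notin u(\partial U)$ has exactly $\deg(u,U,y)$ preimages in $U$.
\end{enumerate}
\end{prop}

By \emph{b)}, the degree is positive on $u(U)\setminus u(\partial U)$. Therefore $|u|$ attains its maximum over $\bar U$ on $\partial U$. If $u$ has no zero in $\bar U$, the same is true of the minimum.

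For open $U\Subset\Om$, let $\imT(u,U)$ be the set of $y\notin u(\partial U)$ with $\deg(u,U,y)\ne0$. The topological image $\imT(u,\Om)$ is the union of all these sets. It is open and has finite measure. It contains $u(x)$ for a.e.\ $x$, because at a.e.\ point the blow-ups of $u$ converge locally uniformly to an invertible linear map.

\begin{lem}\label{le:image}
Let $D_i\Subset\Om$ be finitely many discs with disjoint closures, and let $K_i\subset D_i$ be compact. If $u,u'\in\A(\Om)$ agree outside $\bigcup_iK_i$ and $u(K_i)\cup u'(K_i)\subset\imT(u,D_i)$ for all $i$, then $\imT(u',\Om)=\imT(u,\Om)$.
\end{lem}
\begin{proof}
Since $\imT(u,D_i)=\imT(u',D_i)$, the points of $u(K_i)\cup u'(K_i)$ lie in both images. Any other point has the same preimage under $u$ and $u'$, and the two maps agree near that preimage. We conclude by excision.
\end{proof}

In the incompressible case we fix $0<\alpha<1-2/p$. Jacobians will be corrected with the perturbative form of the theorem of Dacorogna and Moser \cite{DM}; see also \cite[Ch.~10]{CDK}.

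\begin{prop}\label{pr:DM}
Let $D$ be a disc or a round annulus. There are $\ve_0,C>0$ with the following property. If $\|f-1\|_{C^\alpha(\bar D)}+\|g-1\|_{C^\alpha(\bar D)}\le\ve\le\ve_0$ and $\int_Df=\int_Dg$, then $f$ is carried to $g$ by a $C^1$ diffeomorphism $\phi$ of $\bar D$ with $\phi=\id$ on $\partial D$ and $|D\phi-\Id|\le C\ve$.
\end{prop}

A square is mapped onto a disc by a bi-Lipschitz map with constant Jacobian. Hence the proposition also holds for a square, with $\phi$ bi-Lipschitz and the estimate replaced by $\langle D\phi\rangle\le C$.

\subsection{Straightening of polygonal annuli}

The next lemma parametrizes a polygonal annulus, however intricate, with polynomial bounds and a prescribed Jacobian. The passage through a convex polygon is as in \cite{ASS}.

\begin{lem}\label{le:polygon}
Let $N\ge2$. Let $P^0,P^1\subset\T\times[-1,1]$ be disjoint, non-contractible, simple closed curves made of edges of the grid of mesh $1/N$, with $P^1$ above $P^0$. Let $A$ be the closed annulus between them, and let $\gamma^i:\T\to P^i$ be constant-speed parametrizations homotopic to $\vt\mapsto(\vt,0)$. Let $\rho:A\to[1/\Lambda,\Lambda]$ be constant in each square of the grid. Then there is a bi-Lipschitz map $g$ of $A$ onto $\T\times[0,1]$ such that
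\[
 g(\gamma^i(\vt))=(\vt,i),\qquad \det Dg=\rho\Big/\!\int_A\rho,\qquad \langle Dg\rangle\le(N\Lambda)^C,
\]
where $C$ is an absolute constant.
\end{lem}
\begin{proof}
We first disregard the Jacobian. Follow the middle third of a column of the grid upwards until it first meets $P^1$, and keep the part above its last intersection with $P^0$. This is a rectangle $R\subset A$. Both $R$ and the closure of $A\setminus R$ lift to simple plane polygons with perimeter at most $CN$ and at most $CN^2$ vertices, all in $(3N)^{-1}\Z^2$. Cut $\T\times[0,1]$ into two corresponding trapezoids, by two segments of bounded length that join the prescribed images of the corners of $R$. Map the vertical sides of $R$ affinely to these segments. On the boundary of either polygon, the map is now affine on each side, with speed between $N^{-C}$ and $N^C$.

Triangulate the polygon by diagonals, and map it, affinely on each triangle, onto the regular polygon inscribed in $\partial B$ with the same number of vertices. Then map the regular polygon onto the trapezoid by coning the induced boundary map from the centroids. All the triangles involved have sides at most $N^C$ and area at least $N^{-C}$. We obtain an orientation-preserving, piecewise affine homeomorphism $g_0$ with the required boundary values, at most $N^C$ pieces, and $\langle Dg_0\rangle\le N^C$.

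The map $g_0$ carries $\rho/\int\rho$ to a density $\sigma$ of mass one. For some $L\le(N\Lambda)^C$, we have $1/L\le\sigma\le L$, and $\sigma$ is locally constant outside $L$ segments of bounded length. Some direction $(\omega,1)$, with $0\le\omega\le1$, makes an angle of at least $1/(CL)$ with all of them. After conjugating by a shear, we may assume $\omega=0$. Then $(\vt,t)\mapsto\int_0^t\sigma(\vt,\cdot)$ is $CL^3$-Lipschitz. Put $m(\vt)=\int_0^1\sigma(\vt,\cdot)$. Choose a $CL$-Lipschitz function $\chi:[0,1]\to[0,1+\frac1{2L}]$ with integral one and $\chi(0)=\chi(1)=0$, and set
\[
 \sigma_1(\vt,t)=1+(m(\vt)-1)\chi(t)\ge\tfrac1{2L}.
\]
The map $(\vt,t)\mapsto(\vt,t')$ defined by $\int_0^{t'}\sigma_1(\vt,\cdot)=\int_0^t\sigma(\vt,\cdot)$ carries $\sigma$ to $\sigma_1$. The map $(\vt,t)\mapsto(\int_0^\vt\sigma_1(\cdot,t),t)$ carries $\sigma_1$ to $1$. Both are the identity on the boundary, and their bi-Lipschitz constants are polynomial in $L$. We compose $g_0$ with them.
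\end{proof}

\section{Change of boundary values}\label{se:cutoff}

The main result of this section glues a sequence to its affine limit, on either side of a circle.

\begin{theorem}\label{th:cutoff}
Let $F\in\M$, and let $u_j\in\A(B_4)$ converge uniformly to $\ell_F$. Assume that the measures $\Psi(Du_j)\,\dd x$ are bounded and converge weakly$^*$ in $B_4$ to $\kappa\,\dd x$, for a constant $\kappa$. Let $0<\ve<1/4$. Then, for large $j$, there are $u_j^\pm\in\A(B_2)$, converging uniformly to $\ell_F$, such that
\[
 u_j^+=\begin{cases}u_j&\text{in }B_{1-\ve},\\ \ell_F&\text{in }B_2\setminus B_{1+\ve},\end{cases}
 \qquad
 u_j^-=\begin{cases}\ell_F&\text{in }B_{1-\ve},\\ u_j&\text{in }B_2\setminus B_{1+\ve},\end{cases}
\]
and
\[
 \limsup_{j\to\infty}\int_{B_{1+\ve}\setminus B_{1-\ve}}\Psi(Du_j^\pm)\,\dd x\le C\ve .
\]
The constant $C$ depends only on $\Psi$, $F$ and $\kappa$.
\end{theorem}

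We will only use that the weak$^*$ limit points of those measures are at most $C\kappa\,\dd x$. By \eqref{eq:Psi}, we may therefore replace $u_j$ by $F^{-1}u_j$ and assume $F=\Id$. The proof rests on three lemmas. Throughout, we discard finitely many $j$ without comment.

A sequence of continuous $W^{1,p}_{\rm loc}$ maps $w_j$ of an oriented surface into itself is called \emph{controlled} if the maps have positive Jacobian a.e., equal the identity outside a fixed compact set and converge uniformly to the identity, and if $\Psi(Dw_j)$ is bounded in $L^1_{\rm loc}$ in oriented charts. By \eqref{eq:Psi}, the choice of charts is irrelevant.

\subsection{Collapse of the boundary}

We use the oriented coordinates $(\vt,t)$ given by $x=\sqrt{12+t}\,e^{-2\pi i\vt}$, and call $t=|x|^2-12$ the \emph{height} of $x$. This change of variables has constant Jacobian and is bi-Lipschitz for $|t|\le2$, so it does not affect the estimates. For $-1\le t<0$, put
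\[
 S(t)=\exp\big(|t|^{-1/2}\big),\qquad \beta(\vt,t)=e^{-S(t)}e^{2\pi i\vt}.
\]
Let $\Sigma$ be the smooth oriented sphere obtained by adding a point $\infty$ to the disc $\{|x|^2<12\}$, with $\beta$ as a chart around $\infty$. Let $b$ be a smooth positive radial function on that disc, equal to $1$ in $B_3$ and to $\det D\beta$ for $t\ge-1$. Then $b\,\dd x$ is a smooth area form on $\Sigma$.

\begin{lem}\label{le:sphere}
There is a controlled sequence $w_j$ on $\Sigma$ with $w_j=u_j$ in $B_2$. In the incompressible case, $w_j$ preserves the form $b\,\dd x$.
\end{lem}
\begin{proof}
Put $t_k=-1/k$, $S_k=S(t_k)=e^{\sqrt k}$ and $N_k=2^{k^5}$. As $k\to\infty$, both $\log N_{k+1}$ and $S_{k+2}-S_{k-1}$ are $o(S_k)$. It follows that
\begin{equation}\label{eq:beta}
 \langle e^{S_k}D\beta\rangle\le e^{o(S_k)}\quad\text{for }t_{k-1}\le t\le t_{k+2}.
\end{equation}
We fix a large $K$, take $j$ large in terms of $K$, and write $u=u_j$ and $\tau=|u|^2-12$. All constants and all terms $o(S_k)$ below are independent of $K$ and $j$.

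\emph{Step 1: polygons along which $\tau$ is almost constant.} Let $k\ge K$, and let $\bar t_k$ be the midpoint of $[t_k,t_{k+1}]$. By Proposition \ref{pr:basic}, the oscillation of $\tau$ in each square of the grid of mesh $1/N_k$ on $\T\times[-1,1]$ is at most $Ck^{-5/2}<(t_{k+1}-t_k)/4$. Consider the union of the closed squares in which $\min\tau\le\bar t_k$. It contains the bottom row and misses the top row. Its boundary, without the bottom circle, is thus a cycle homologous modulo $2$ to that circle. This cycle contains a non-contractible simple closed curve $P_k$, and
\[
 t_k<\tau<t_{k+1}\quad\text{on }P_k .
\]
For $k=K$ we take instead the horizontal circle of the grid nearest to $\bar t_K$; it has the same property because $j$ is large. Let $\gamma_k$ parametrize $P_k$ as in Lemma \ref{le:polygon}, with $\gamma_K$ preserving $\vt$.

By the maximum and minimum principles for $|u|$, the curve $P_{k+1}$ surrounds $P_k$, and $t_k<\tau<t_{k+2}$ in the closed annulus $A_k$ between them. Let $U_k$ be the Jordan domain bounded by $P_k$ in the plane.

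\emph{Step 2: straightening.} We construct increasing heights $c_k\in[t_k,t_{k+1}]$ and a locally bi-Lipschitz homeomorphism $g$ of $\bigcup_kU_k$ onto $\Sigma\setminus\{\infty\}$. It will preserve the orientation, equal the identity in $B_2$, and satisfy
\begin{equation}\label{eq:g}
 g(\gamma_k(\vt))=(\vt,c_k),\qquad \langle Dg\rangle\le e^{o(S_k)}\ \text{ in }A_k,\qquad \lim_{j\to\infty}\|Dg-\Id\|_{L^\infty(U_K)}=0 .
\end{equation}
In the incompressible case, $g$ will also carry $b\circ u$ to $b$.

In the compressible case, let $c_K$ be the height of $P_K$ and let $c_k=\bar t_k$ for $k>K$. We take $g=\id$ in $U_K$. In $A_k$ we take the map of Lemma \ref{le:polygon}, with $N=N_{k+1}$ and $\rho=1$, followed by an affine change of the height.

In the incompressible case, define $c_k$ by
\[
 \int_{\{t<c_k\}}b\,\dd x=\int_{U_k}b\circ u\,\dd x .
\]
The degree of $u$ in $U_k$ is $1$ on $\{t\le t_k\}$ and $0$ on $\{t\ge t_{k+1}\}$. Almost every point in between has exactly one preimage in $B_4$, since $u$ is close to $\id$. As $\det Du=1$, we get $c_k\in[t_k,t_{k+1}]$. By \eqref{eq:beta}, $c_{k+1}-c_k\ge e^{-o(S_k)}|A_k|\ge e^{-o(S_k)}$.

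Let $\rho=e^{2S_k}\,b\circ u$ in $A_k$, so that $|\log\rho|=o(S_k)$. The maps $u_j$ are bounded in $C^\alpha$, and $|D\log b|\le e^{C\sqrt k}$ for $t_k\le t\le t_{k+2}$. Hence, in a square of side $1/N_{k+1}$ rescaled to unit size, the $C^\alpha$ seminorm of $\log\rho$ is at most $Ce^{C\sqrt k}N_{k+1}^{-\alpha}$, which is small. In each square of $A_k$ we carry $\rho$ to its mean, by the version of Proposition \ref{pr:DM} for squares. We then apply Lemma \ref{le:polygon}, and finally the change of height that carries the constant density on $\T\times[0,1]$ to a multiple of $b$ on $\T\times[c_k,c_{k+1}]$. This defines $g$ in $A_k$. It carries $b\circ u$ to $b$ because the masses agree.

As $j\to\infty$, the number $c_K$ tends to the height of $P_K$, and $b\circ u\to b$ in $C^\alpha(\bar U_K)$. Moreover, $b\circ u=b=1$ in $B_2$. In the round annulus $U_K\setminus B_2$ we compose two maps. The first is a radial diffeomorphism, tending to $\id$ in $C^2$, that fixes $\partial B_2$ and moves $P_K$ to the height $c_K$. The second corrects the density; it is given by Proposition \ref{pr:DM}, applied in a radial coordinate in which $b\,\dd x$ has constant density. This completes \eqref{eq:g}.

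\emph{Step 3: the energy.} Define $w=u\circ g^{-1}$ and $w(\infty)=\infty$. The map $w$ is continuous, equals $u$ in $B_2$, and preserves $b\,\dd x$ in the incompressible case. In the chart $\beta$, its derivative at $\beta(g(x))$, for $x\in A_k$, is
\[
 \big[e^{S_k}D\beta(u(x))\big]\;Du(x)\;\big[e^{S_k}D(\beta\circ g)(x)\big]^{-1}.
\]
By \eqref{eq:Psi}, \eqref{eq:beta}, \eqref{eq:g} and a change of variables,
\[
 \int_{\beta(g(A_k))}\Psi\big(D(\beta\circ w\circ\beta^{-1})\big)\le Ce^{-2S_k+o(S_k)}\int_{A_k}\Psi(Du)\le C\int_{A_k}\Psi(Du).
\]
The same estimate holds in $U_K\cap\{t_k\le t\le t_{k+1}\}$ for $2\le k\le K$, since the heights of $u$ and $g$ there lie in $[t_{k-1},t_{k+2}]$. In the rest of $\Sigma$ we use the chart $x$. Summing, we bound the energy of $w$ independently of $K$ and $j$. A point is removable for continuous maps with gradient in $L^p$, so $w\in W^{1,p}$.

Finally, $w\to\id$ uniformly in $\{t\le c_K\}$ as $j\to\infty$, and $w$ maps the rest of $\Sigma$ into the cap $\{t\ge t_K\}\cup\{\infty\}$. These caps shrink to a point. It suffices to let $K=K(j)$ tend to infinity slowly.
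\end{proof}

\subsection{Lifting through branched coverings}

Let $f:X\to Y$ be a smooth proper map between oriented surfaces. Suppose it is an orientation-preserving local diffeomorphism except at finitely many \emph{branch points}, near which it is $z\mapsto z^2$ in oriented charts. In a small disc around each branch point we replace $f$ by $re^{i\vt}\mapsto\lambda(r)e^{2i\vt}$. Here $\lambda$ is smooth, linear near $0$, equal to $r^2$ near the boundary of the disc, and $1\le r\lambda'/\lambda\le2$. We call the resulting map $\Pi$ a \emph{winding map}.

In charts, $\langle D\Pi\rangle$ is locally bounded, and $\det D\Pi$ is positive and locally Lipschitz, also across the branch points. Where $f$ is holomorphic we make the modification in holomorphic charts, so that $|D\Pi|^2\le3\det D\Pi$ there.

\begin{lem}\label{le:lift}
Let $\Pi:X\to Y$ be a winding map and $w_j$ a controlled sequence on $Y$. There are diffeomorphisms $\eta_j,\eta_j'\to\id$ in $C^2$, supported in any prescribed neighbourhood of the branch values, and a controlled sequence $\tilde w_j$ on $X$, such that
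\[
 \Pi\circ\tilde w_j=w_j'\circ\Pi,\qquad\text{where }w_j'=\eta_j'\circ w_j\circ\eta_j .
\]
In the incompressible case, if $\det Dw_j\to1$ in $C^\alpha_{\rm loc}$ in charts, then the same holds for $\tilde w_j$.
\end{lem}
\begin{proof}
Let $y$ be a branch value. By Proposition \ref{pr:basic}, there are points $y_j\to y$ with exactly one preimage $x_j$ under $w_j$, and $x_j\to y$. We choose $\eta_j(y)=x_j$ and $\eta_j'(y_j)=y$. Then $(w_j')^{-1}(y)=\{y\}$ for every branch value.

Outside small discs around the branch points, we define $\tilde w_j(z)$ by applying to $w_j'(\Pi(z))$ the local inverse of $\Pi$ at $z$. Near a branch point, $\Pi$ is a double covering of punctured discs, while $w'_j\circ\Pi$ maps a smaller punctured disc into the base with winding number two. The latter map has two lifts, and both extend continuously to the centre. We take the one that agrees with the previous definition near the boundary. By uniqueness of lifts, it is given by the local inverses outside any fixed neighbourhood of the centre when $j$ is large. Hence $\tilde w_j\to\id$ uniformly.

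Away from the branch points, which are removable,
\begin{equation}\label{eq:chain}
 D\tilde w_j=(D\Pi\circ\tilde w_j)^{-1}\,(Dw_j'\circ\Pi)\,D\Pi .
\end{equation}
By \eqref{eq:Psi} and the area formula, $\tilde w_j$ is controlled. If $p>2$, controlled sequences are locally bounded in $C^{1-2/p}$. Therefore $(\det D\Pi)\circ\tilde w_j\to\det D\Pi$ in $C^\alpha_{\rm loc}$, and the last claim follows by taking determinants in \eqref{eq:chain}.
\end{proof}

A first lift produces extensions that are the identity far away.

\begin{lem}\label{le:extension}
There is a controlled sequence $v_j$ on $\R^2$ with $Dv_j\in\M$ a.e.\ and $v_j=u_j$ in $B_2$.
\end{lem}
\begin{proof}
Let $X=B/\G$ be a closed Riemann surface of genus two, where $\G$ is a group of M\"obius transformations of the unit disc. It is a double covering of the sphere $\Sigma$ with six branch points, and we may assume that $0\in B$ lies over none of them. Any two orientation-preserving embeddings of a closed disc in $\Sigma$ differ by a diffeomorphism of $\Sigma$ \cite{Palais}. So we can arrange that the composition $B\to X\to\Sigma$ is $z\mapsto z/r$ in $\bar B_{3r}$, for some small $r$. The branch values then lie outside $\bar B_3$.

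We turn $X\to\Sigma$ into a winding map and apply Lemma \ref{le:lift} to the sequence of Lemma \ref{le:sphere}. We then lift to the universal covering $B$. This gives maps $v_j:B\to B$ that commute with $\G$, converge to $\id$ uniformly in the hyperbolic metric, and satisfy $v_j(z)=ru_j(z/r)$ in $B_{2r}$. They extend continuously by the identity outside $B$.

Choose a disc $D\Subset B$ and $\chi\in C_c^\infty(D)$ such that the functions $\chi_\gamma=\chi\circ\gamma^{-1}$, $\gamma\in\G$, form a partition of unity in $B$. Each disc $\gamma D$ meets a bounded number of the others, so these discs split into finitely many families of disjoint discs. We have
\begin{equation}\label{eq:equiv}
 Dv_j(\gamma z)=\gamma'(v_j(z))\,Dv_j(z)\,\gamma'(z)^{-1},
\end{equation}
and $\gamma'(z)/\gamma'(0)=(1+az)^{-2}$ for some $a=a(\gamma)\in B$. Hence $\int_{\gamma D}\Psi(Dv_j)\le C|\gamma D|$. Summing over $\gamma$, we see that $\Psi(Dv_j)$ is bounded in $L^1(B)$. Thus $v_j-\id\in W^{1,p}_0(B,\R^2)$, and $v_j$ is controlled. In the compressible case it only remains to rescale by $1/r$.

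In the incompressible case, $J_j:=\det Dv_j\to1$ in $C^\alpha_{\rm loc}(B)$ by Lemma \ref{le:lift}. Write
\[
 J_j-1=\sum_{\gamma\in\G}g_{j,\gamma},\qquad g_{j,\gamma}:=(\chi_\gamma\circ v_j)J_j-\chi_\gamma .
\]
Each $g_{j,\gamma}$ is supported in $\gamma D$ and has integral zero, by the area formula. By \eqref{eq:equiv}, its $C^\alpha$ norm, computed after rescaling $\gamma D$ to unit size, tends to zero uniformly in $\gamma$. Group together the finitely many terms for which $\gamma D$ meets $\bar B_{2r}$. Their sum vanishes in $B_{2r}$, where $J_j=1$, so it is supported in a fixed round annulus contained in $B\setminus B_{2r}$.

We remove this sum from the density $J_j$ by Proposition \ref{pr:DM}. We remove the other terms in the same way, treating one family of disjoint discs at a time. After a bounded number of steps we obtain a bi-Lipschitz map $\phi_j$, equal to $\id$ in $B_{2r}$ and outside $B$, with $\det D\phi_j=J_j$ and $D\phi_j\to\Id$ uniformly. We replace $v_j$ by $v_j\circ\phi_j^{-1}$ and rescale.
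\end{proof}

A second lift makes the transition layer thin.

\begin{proof}[Proof of Theorem \ref{th:cutoff}]
Let $v_j$ be as in Lemma \ref{le:extension}, with $v_j=\id$ outside $B_R$, $R\ge2$. Put $L=B_{1+\ve}\setminus\bar B_{1-\ve}$. Let $N$ be an integer of large modulus, positive for $u_j^+$ and negative for $u_j^-$, and set
\[
 f(z)=z-\chi(|z|)\,\frac{z^{N+1}}{N+1}.
\]
If $N>0$, the smooth cut-off $\chi$ is $0$ in $[0,1-\ve/2]$ and $1$ in $[1-\ve/4,\infty)$. If $N<0$, it is $1$ in $[0,1+\ve/4]$ and $0$ in $[1+\ve/2,\infty)$. The map $f$ is proper from $\C$, respectively $\C\setminus\{0\}$, to $\C$. In the transition region of $\chi$, it tends to $\id$ in $C^1$ as $|N|\to\infty$. Where $\chi=1$, we have $f'(z)=1-z^N$. So the branch points are the $|N|$-th roots of unity, they are simple, and the branch values have modulus $N/(N+1)$. Modifying $f$ in small discs, we get a winding map $\Pi$ with $|D\Pi|^2\le3\det D\Pi$ everywhere.

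Let $v_j'$ and $\tilde v_j$ be given by Lemma \ref{le:lift}, with $\eta_j,\eta_j'$ supported in $L$. On one side of $L$ we have $\Pi=\id$, so $\tilde v_j=v_j$ there. On the other side we have $|\Pi|>R$ when $|N|$ is large, so $\tilde v_j=\id$ there; for $N<0$ we put $\tilde v_j(0)=0$. Thus $\tilde v_j$ takes the required values in $B_2\setminus L$.

For fixed $N$, the ratio of $(\det D\Pi)\circ\tilde v_j$ to $\det D\Pi$ tends to $1$ uniformly in $L$. By \eqref{eq:chain} and the bound on the distortion of $\Pi$, we have $\Psi(D\tilde v_j)\le C\,\Psi(Dv_j')\circ\Pi$ in $L$ for large $j$, with $C$ independent of $N$ and $\ve$. Therefore
\[
 \int_L\Psi(D\tilde v_j)\le C\int_{\R^2}\omega\,\Psi(Dv_j'),\qquad \omega(x):=\sum_{z\in L,\ \Pi(z)=x}\frac1{\det D\Pi(z)} .
\]
The weight $\omega$ is bounded, it is continuous outside a closed null set, and $\int\omega=|L|$.

We split the last integral in three. The weak$^*$ limit points of $\Psi(Dv_j')\,\dd x$ in $B_2$ are at most $C\kappa\,\dd x$, so $B_{3/2}$ contributes at most $C\kappa|L|$ in the limit. The complement of $B_R$ contributes at most $\Psi(\Id)|L|$. Finally, suppose that $z\in L$ and $x=\Pi(z)$ satisfies $|x|\ge3/2$. Then $|\Pi(z)-z|\ge1/4$, so $z$ lies in the region where $\Pi(z)=z-z^{N+1}/(N+1)$, and $|z|^{N+1}\ge|N+1|/4$. Thus $|\Pi'(z)|\ge|N|/10$. There are at most $|N|+1$ such $z$, so $\omega(x)\le C/|N|$. Hence $B_R\setminus B_{3/2}$ contributes at most
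\[
 \frac C{|N|}\sup_j\int_{B_R}\Psi(Dv_j),
\]
which is less than $\ve$ for large $|N|$. In the compressible case we take $u_j^\pm=\tilde v_j$.

In the incompressible case, $\det D\tilde v_j$ equals $1$ outside $L$ and tends to $1$ in $C^\alpha(\bar L)$. Near $\partial B_{3/2}$, the map $\tilde v_j$ agrees with $v_j$ or with $\id$, so $\int_{B_{3/2}}\det D\tilde v_j=|B_{3/2}|$, and then $\int_L\det D\tilde v_j=|L|$. Proposition \ref{pr:DM} gives $\phi_j$, equal to $\id$ outside $L$, with $\det D\phi_j=\det D\tilde v_j$ and $D\phi_j\to\Id$ uniformly. We take $u_j^\pm=\tilde v_j\circ\phi_j^{-1}$.
\end{proof}

\section{Compactness and lower bound}\label{se:lower}

We adopt the setting of \cite{MO}. Let $\Gamma\subset\partial\Om$ be rectifiable, possibly empty, and let $u_0:\Gamma\to\R^2$. Put $\mathcal X=L^1(\Om,\R^2)\times L^1(\R^2,\R^2)$. The admissible set $\B$ consists of the pairs $(u,\vn)\in\mathcal X$ such that
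\[
 u\in\A(\Om),\quad u|_\Gamma=u_0,\quad \vn\in W^{1,s}(\imT(u,\Om),\mS^1),\quad \vn=0\text{ outside }\imT(u,\Om).
\]
For $(u,\vn)\in\B$ we define
\begin{align*}
 I(u,\vn)&=\int_\Om W(Du,\vn\circ u)\,\dd x+\int_{\imT(u,\Om)}V(\vn,D\vn)\,\dd y,\\
 I^*(u,\vn)&=\int_\Om\oW(Du,\vn\circ u)\,\dd x+\int_{\imT(u,\Om)}V^{tqc}(\vn,D\vn)\,\dd y,
\end{align*}
and we set $I=I^*=\infty$ in $\mathcal X\setminus\B$.

We use two known results, neither of which involves convexity of $W$. Part \emph{a)} comes from \cite{BHM}; see \cite[Props.~5.2 and 5.5]{MO}. Part \emph{b)} comes from \cite{DFMT,AL}; see \cite[Th.~3.8]{MO}.

\begin{prop}\label{pr:known}
\begin{enumerate}[a)]
\item A bounded sequence in $\mathcal X$ along which $I$ is bounded has a subsequence converging in $\mathcal X$ to an element of $\B$.
\item If $G$ is bounded and open and $\vn_j\rightharpoonup\vn$ in $W^{1,s}(G,\mS^1)$, then $\int_GV^{tqc}(\vn,D\vn)\le\liminf_j\int_GV(\vn_j,D\vn_j)$.
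\end{enumerate}
\end{prop}

With Theorem \ref{th:cutoff} at hand, the lower bound follows by the blow-up method of \cite{FM}.

\begin{theorem}\label{th:lower}
If $(u_j,\vn_j)\to(u,\vn)$ in $\mathcal X$, then $I^*(u,\vn)\le\liminf_jI(u_j,\vn_j)$.
\end{theorem}
\begin{proof}
We may assume that $I(u_j,\vn_j)$ has a finite limit. Then $(u,\vn)\in\B$, and $u_j\to u$ locally uniformly by Proposition \ref{pr:basic}. By continuity of the degree, each open $G\Subset\imT(u,\Om)$ lies in $\imT(u_j,\Om)$ for large $j$. Proposition \ref{pr:known}\,\emph{b)} and an exhaustion give the lower bound for the nematic term.

For a subsequence, the measures
\[
 W(Du_j,\vn_j\circ u_j)\,\dd x,\qquad \Psi(Du_j)\,\dd x,\qquad \chi_{\imT(u_j,\Om)}|D\vn_j|^s\,\dd y
\]
converge weakly$^*$ to measures $\mu$, $\sigma$ and $\lambda$. Let $\mu'$ be the density of the absolutely continuous part of $\mu$. For a.e.\ $x_0$, the blow-ups of $u$, $\mu$ and $\sigma$ at $x_0$ converge to $\ell_F$, $\mu'(x_0)\,\dd x$ and $\kappa\,\dd x$, with $F=Du(x_0)\in\M$ and $\kappa<\infty$. Since preimages of null sets are null, we may also assume that $y_0=u(x_0)\in\imT(u,\Om)$ is a Lebesgue point of $\vn$, with value $\vm$, and that $\lambda(B(y_0,r))=O(r^2)$. It suffices to prove that $\oW(F,\vm)\le\mu'(x_0)$.

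By a diagonal argument, there are $r_k\to0$ and $j_k\to\infty$ such that the maps
\[
 v_k(x)=\frac{u_{j_k}(x_0+r_kx)-y_0}{r_k},\qquad \nu_k(y)=\vn_{j_k}(y_0+r_ky)
\]
have the following properties: $v_k$ satisfies the assumptions of Theorem \ref{th:cutoff}, $\nu_k\to\vm$ in $L^s(FB_2)$, $\int_{FB_2}|D\nu_k|^s=O(r_k^s)$, and
\[
 \lim_{k\to\infty}\int_BW(Dv_k,\nu_k\circ v_k)\,\dd x=|B|\,\mu'(x_0).
\]
Fix $0<\ve<1/4$. Choose $\rho_k\in(1,1+\ve/2)$ so that the norm of $\nu_k-\vm$ in $W^{1,s}(F\partial B_{\rho_k})$ tends to zero. On this curve $\nu_k=\vm e^{i\psi_k}$, with $\psi_k\to0$ in $W^{1,s}$. We extend $\psi_k$ outwards, decreasing linearly along rays to $0$ on $F\partial B_{1+\ve}$, and redefine $\nu_k=\vm e^{i\psi_k}$ outside $FB_{\rho_k}$. Now $\nu_k=\vm$ outside $FB_{1+\ve}$ and $\|D\nu_k\|_{L^s}\to0$. Moreover, $\nu_k$ is unchanged in $FB$, which contains $v_k(B_{1-\ve})$ for large $k$.

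Given $\delta>0$, the pair $(v_k^+,\nu_k)$, rescaled from $B_{1+\ve}$ to $B$, is admissible for $W_\delta(F,\vm)$ when $k$ is large. Using $W\le c\Psi$ in the layer, we obtain $|B|\,W_\delta(F,\vm)\le|B|\,\mu'(x_0)+C\ve$. We let $\ve\to0$ and $\delta\to0$.
\end{proof}

\section{Recovery sequence}\label{se:upper}

Let $\mathcal I(u,\vn)$ be the infimum of $\liminf_jI(u_j,\vn_j)$ over all sequences converging to $(u,\vn)$ in $\mathcal X$. It is the lower semicontinuous envelope of $I$, and the infimum is attained. The result of this section is the upper bound.

\begin{theorem}\label{th:upper}
$\mathcal I\le I^*$.
\end{theorem}

By Proposition \ref{pr:oW}, we only need to consider pairs with
\begin{equation}\label{eq:finite}
 (u,\vn)\in\B,\qquad \Psi(Du)\in L^1(\Om).
\end{equation}
If $\vn_k\to\vn$ in measure in $\imT(u,\Om)$, then $\vn_k\circ u\to\vn\circ u$ in measure. By dominated convergence, for every measurable $E\subset\Om$,
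\begin{equation}\label{eq:usc}
 \limsup_{k\to\infty}\int_EW(Du,\vn_k\circ u)\le\int_EW(Du,\vn\circ u).
\end{equation}
By \eqref{eq:hW}, the same holds for $\oW$.

The proof uses two lemmas. The first makes the deformation affine in most of $\Om$.

\begin{lem}\label{le:affine}
Assume \eqref{eq:finite} and let $\eta>0$. There is $u'$ with $(u',\vn)\in\B$, $\imT(u',\Om)=\imT(u,\Om)$ and $|u'-u|\le\eta$, which is affine in each of finitely many disjoint discs $D_i\Subset\Om$ and satisfies
\[
 \int_{\Om\setminus\bigcup_iD_i}\Psi(Du')\le\eta,\qquad \sum_i\int_{D_i}\oW(Du',\vn\circ u')\le\int_\Om\oW(Du,\vn\circ u)+\eta .
\]
\end{lem}
\begin{proof}
Let $\eta'=\eta/(2|\Om|)$. Almost every $x_0$ is a Lebesgue point of $Du$ (in $L^p$), of $\Psi(Du)$ and of $\oW(Du,\vn\circ u)$, and is mapped to a Lebesgue point of $\vn$ in $\imT(u,\Om)$. The blow-ups of $u$ at $x_0$, along any $r_j\to0$, satisfy the assumptions of Theorem \ref{th:cutoff}. We take $\ve$ small, depending on $x_0$, and scale the maps $u_j^-$ back. Put
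\[
 D=B(x_0,(1-\ve)r_j),\qquad K=\bar B(x_0,(1+\ve)r_j),\qquad D^*=B(x_0,(1+2\ve)r_j).
\]
For large $j$ we obtain a map $u'$ that equals $u$ outside $K$ and $u(x_0)+Du(x_0)(x-x_0)$ in $D$. It satisfies $|u'-u|\le\eta$ and, by \eqref{eq:hW},
\[
 \int_{D^*\setminus D}\Psi(Du')\le\eta'|D^*|,\qquad \int_D\oW(Du',\vn\circ u')\le\int_{D^*}\big(\oW(Du,\vn\circ u)+\eta'\big).
\]
Uniform convergence of the rescaled maps also gives $u(K)\cup u'(K)\subset\imT(u,D^*)$. By Vitali's theorem, there are finitely many such discs $D^*\Subset\Om$, with disjoint closures, outside which the integral of $\Psi(Du)$ is at most $\eta/2$. We modify $u$ in each of them and apply Lemma \ref{le:image}.
\end{proof}

The second lemma inserts the microstructure. As $\vn$ may be discontinuous, we average over translations, a device taken from \cite[Lemma 3.1]{CD}.

\begin{lem}\label{le:insert}
Assume \eqref{eq:finite}, let $u$ be affine with gradient $F$ in a disc $D\Subset\Om$, and let $\eta>0$. There are $(u_k,\vn_k)\in\B$ such that $u_k=u$ outside $D$, $|u_k-u|\le\eta$, $\imT(u_k,\Om)=\imT(u,\Om)$, $\vn_k\to\vn$ strongly in $W^{1,s}(\imT(u,\Om))$, and
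\[
 \int_DW(Du_k,\vn_k\circ u_k)\le\int_D\oW(F,\vn\circ u)+\eta .
\]
\end{lem}
\begin{proof}
Let $0<\ve<1$. Cover $D$, up to measure $\ve$, by finitely many small discs $D_l=B(x_l,(1+\ve)r_l)\Subset D$ with disjoint closures, such that
\[
 \fint_{u(D_l)}h(|\vn-\vm_l|)\,\dd y\le\ve^3\quad\text{for some }\vm_l\in\mS^1 .
\]
Fix $k$ and $l$. Let $(\vp,\nu)$ be admissible for $W_{1/k}(F,\vm_l)$, with mean energy at most $\oW(F,\vm_l)+\ve$. By the maximum principle, $\vp(B)\subset F\bar B$. For $a\in B(x_l,\ve r_l)$, set
\[
 u_k(x)=u(a)+r_l\,\vp\Big(\frac{x-a}{r_l}\Big)\ \text{ in }B(a,r_l),\qquad
 \vn_k(y)=\frac{\vn(y)}{\vm_l}\,\nu\Big(\frac{y-u(a)}{r_l}\Big)\ \text{ in }u(D_l).
\]
By (W), the mechanical energy in $B(a,r_l)$ is at most
\[
 r_l^2\int_B\Big[1+h\big(|\vn(u(a)+r_l\vp(x))-\vm_l|\big)\Big]W(D\vp,\nu\circ\vp)\,\dd x .
\]
For each $x$, the mean of the bracket with respect to $a$ is at most $1+4\ve$. So we can choose $a$ such that this energy is at most $(1+4\ve)(\oW(F,\vm_l)+\ve)|D_l|$.

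The sets $u(D_l)$ are disjoint. We make these changes for all $l$, and leave $u$ and $\vn$ unchanged elsewhere. The unchanged part of $D$ has energy at most $C\ve$, and \eqref{eq:hW} gives $\sum_l|D_l|\oW(F,\vm_l)\le\int_D\oW(F,\vn\circ u)+C\ve$, with $C$ independent of $\ve$. This proves the energy bound for small $\ve$. Lemma \ref{le:image} shows that the image is unchanged. Finally, the factors $\nu/\vm_l$ have modulus one and tend to $1$ in $W^{1,s}$ as $k\to\infty$, so $\vn_k\to\vn$ in $W^{1,s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:upper}]
Assume \eqref{eq:finite} and put $G=\imT(u,\Om)$. We apply Lemma \ref{le:affine}, and then Lemma \ref{le:insert} in the discs $D_i$, one after another. At each step we take $k$ so large that the change of director increases the nematic energy, and the mechanical energy outside the current disc, as little as we wish. This is possible by (V) and \eqref{eq:usc}. We obtain
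\begin{equation}\label{eq:half}
 \mathcal I(u,\vn)\le\int_\Om\oW(Du,\vn\circ u)\,\dd x+\int_GV(\vn,D\vn)\,\dd y .
\end{equation}

It remains to relax the director, as in \cite{DFMT}. Let $y_0$ be a Lebesgue point of $\vn$, of $D\vn$ (in $L^s$) and of $V^{tqc}(\vn,D\vn)$, and put $\vm=\vn(y_0)$ and $\zeta=D\vn(y_0)$. Let $i\vm\psi$, with $\psi\in W^{1,\infty}_0(B)$ real, be almost optimal for $V^{tqc}(\vm,\zeta)$. In $B(y_0,r)$, replace $\vn$ by $\vn\exp(ir\psi((y-y_0)/r))$. As $r\to0$, the mean nematic energy in this disc tends to $\fint_BV(\vm,\zeta+i\vm\otimes D\psi)$. Vitali's theorem now gives $\vn_k\in W^{1,s}(G,\mS^1)$ with $\vn_k\to\vn$ uniformly and
\[
 \limsup_{k\to\infty}\int_GV(\vn_k,D\vn_k)\le\int_GV^{tqc}(\vn,D\vn).
\]
We apply \eqref{eq:half} to $(u,\vn_k)$, and use \eqref{eq:usc} for $\oW$ together with the lower semicontinuity of $\mathcal I$.
\end{proof}

\section{Relaxation}\label{se:relax}

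The two bounds give the main result.

\begin{theorem}\label{th:main}
Let $n=2$ and $s>1$. Let $p\ge2$ in the compressible case and $p>2$ in the incompressible case. Assume (W) and (V).
\begin{enumerate}[a)]
\item $I^*$ is the lower semicontinuous envelope of $I$ in $L^1(\Om,\R^2)\times L^1(\R^2,\R^2)$.
\item If $s>2$ or \eqref{eq:lower} holds, the mechanical density $\oW$ of $I^*$ equals $Q_pW$.
\item If $\Gamma$ has positive length and $I\not\equiv\infty$, then $I^*$ attains its minimum and $\min I^*=\inf I$. The minimizers of $I^*$ are exactly the limits of minimizing sequences of $I$, and every minimizing sequence has a convergent subsequence.
\end{enumerate}
\end{theorem}
\begin{proof}
Part \emph{a)} follows from Theorems \ref{th:lower} and \ref{th:upper}, and \emph{b)} from Proposition \ref{pr:oW}. In \emph{c)}, minimizing sequences are bounded in $\mathcal X$, by Poincar\'e's inequality and the bound $|\imT(u,\Om)|\le\int_\Om\det Du$. They are precompact by Proposition \ref{pr:known}, and the remaining claims follow from \emph{a)}.
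\end{proof}

When the theorem of \cite{MO} also applies, evaluating both formulas at affine deformations and constant directors, with $\Gamma=\varnothing$, shows that $\oW=W^{qc}$. Omitting the director in Sections \ref{se:lower} and \ref{se:upper}, we obtain the statement for hyperelasticity.

\begin{cor}\label{co:elastic}
Let $n$ and $p$ be as in Theorem \ref{th:main}, and let $W=W(F)$ satisfy (W). The relaxation of $E(u)=\int_\Om W(Du)\,\dd x$ on $\{u\in W^{1,p}(\Om,\R^2):u|_\Gamma=u_0\}$ is $\int_\Om Q_pW(Du)\,\dd x$. The functional $E$ is sequentially weakly lower semicontinuous in $W^{1,p}(\Om,\R^2)$ if and only if $W=Q_pW$. In that case, if $\Gamma$ has positive length and some admissible map has finite energy, $E$ has a minimizer subject to $u|_\Gamma=u_0$.
\end{cor}

\section{Failure of the formula with Lipschitz test functions}\label{se:counter}

In this section the material is compressible, $n\ge11$, $p\ge2(n-1)$ and $\theta(t)=t^2+t^{-1}$. Conditions \eqref{eq:extra} then hold with $q=2$. The functional $I$ is defined as in Section \ref{se:lower}, in dimension $n$.

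\begin{theorem}\label{th:counter}
There is a continuous $d:\R^{n\times n}\to[0,1]$ such that the densities $W_{(k)}=\Psi+kd$ satisfy
\[
 \sup_kQ_pW_{(k)}(\Id)<\infty,\qquad \lim_{k\to\infty}W_{(k)}^{qc}(\Id)=\infty .
\]
Consequently, for $W=W_{(k)}$ with $k$ large, $V(\vm,\zeta)=|\zeta|^2$, $u_0=\id$ and any $\Gamma$, the functional \eqref{eq:MO} is not the relaxation of $I$.
\end{theorem}

We construct a Sobolev map $U$ that cannot be approximated by Lipschitz maps of finite energy, and that can be recovered, up to scaling, from the set of values of its gradient.

\begin{lem}\label{le:bing}
There is a continuous $u^0\in W^{1,p}_{\rm loc}(\R^3,\R^3)$ such that $u^0=\id$ outside $B_{1/2}$, $u^0(B)\subset B$, $\det Du^0>0$ a.e.\ and $1/\det Du^0\in L^1_{\rm loc}$. It is smooth in an open set of full measure, and the preimage of some $y_0\in B$ is a smooth circle.
\end{lem}
\begin{proof}
Fix $1-1/p<\gamma<1$. Identify the square $[-\pi,\pi]^2$ with the closed unit disc by a piecewise smooth bi-Lipschitz map. Send $re^{i\vt}$ to the point of $\mS^2$ with longitude $\vt$ at distance $\pi(1-r)^\gamma$ from the south pole. This defines a continuous map $\varpi$ from the torus $(\R/2\pi\Z)^2$ to $\mS^2$. Its Jacobian $J_\varpi$ has constant sign, and
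\[
 |D\varpi|\le C(1-r)^{\gamma-1}\in L^p,\qquad 1/|J_\varpi|\le C(1-r)^{1-2\gamma}\in L^1 .
\]
Define $\hat u:\mS^3\subset\C^2\to\mS^3\subset\R^3\times\R$ by
\[
 \hat u(e^{ia}\cos t,\,e^{ib}\sin t)=(\varpi(a,b)\sin2t,\ \cos2t),\qquad 0\le t\le\pi/2 .
\]
This map is continuous and $|D\hat u|\le C(1+|D\varpi|)$. For a suitable orientation of the target, its Jacobian is $4|J_\varpi|\sin2t$. The volume element is $\frac12\sin2t\,\dd t\,\dd a\,\dd b$, so $\hat u\in W^{1,p}$ and the reciprocal of its Jacobian is integrable. The preimage of $(0,1)$ is the circle $\{t=0\}$.

Choose a point $P$ that is the only preimage of $\hat u(P)$ and near which $\hat u$ is a diffeomorphism. After composing with a diffeomorphism \cite{Palais}, we may assume $\hat u=\id$ near $P$. We conjugate by the stereographic projection from $P$ and rescale.
\end{proof}

Let $u:\R^3\to\R^3$ equal $u^0$ in $[-\pi,\pi]^3$, with $u-\id$ being $2\pi\Z^3$-periodic. Write points of $\R^n$ as $X=(x,z)$, with $x\in\R^3$ and $z\in\C^4\times\R^{n-11}$. Let $\xi_1,\xi_2,\xi_3$ be the first three coordinate vectors and $\xi_0=-\xi_1-\xi_2-\xi_3$. Define
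\[
 U(x,z)=(u(x),\,z+\Phi(x)),\qquad \Phi(x)=\big((-ie^{i\xi_l\cdot x})_{l=0}^3,\,0\big).
\]
Then $DU$ depends only on $x$, it is periodic, and $\Psi(DU)\in L^1_{\rm loc}$. Let $\mathcal O\subset\R^3$ be a periodic open set of full measure in which $u$ is smooth. Let $K$ be the closure of $\{DU(x):x\in\mathcal O\}$, and put $d=\min\{1,\dist(\cdot,K)\}$.

Let $\mathcal L$ be the class of Lipschitz maps $\vp:\R^n\to\R^n$ such that $\vp-\id$ is bounded, $\det D\vp>0$ a.e.\ and $1/\det D\vp\in L^1_{\rm loc}$.

\begin{lem}\label{le:obstruction}
$U$ is not a locally uniform limit of maps in $\mathcal L$.
\end{lem}
\begin{proof}
The preimage of $Y=(y_0,0)$ under $U$ is a smooth circle $\mathcal C$. Choose $\omega\in C_c^\infty(\R^n,\C)$ with modulus one in a neighbourhood $T$ of $\mathcal C$ and with winding number one along $\mathcal C$. Let $G$ be a small ball centred at $Y$, and let $R$ be large. Suppose that $\vp\in\mathcal L$ is sufficiently close to $U$ in $\bar B_R$. Then $\mathcal C\subset\vp^{-1}(G)\cap\bar B_R\subset T$, and $\deg(\vp,B_R,\cdot)=1$ in $G$. Since $\vp-\id$ is bounded, a.e.\ point has exactly one preimage under $\vp$. So the open set $\vp^{-1}(G)\setminus\bar B_R$ is empty, and $\vp^{-1}(G)\subset T$.

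The inverse of $\vp$ is in $W^{1,1}_{\rm loc}$, with derivative $(D\vp)^{-1}\circ\vp^{-1}$ \cite[Th.~8]{Sv88}. Moreover,
\[
 \int_G|D\vp^{-1}|^2=\int_{\vp^{-1}(G)}\frac{|\cof D\vp|^2}{\det D\vp}<\infty .
\]
Thus $\omega\circ\vp^{-1}\in W^{1,2}(G,\mS^1)$. Every such map on a ball has the form $e^{i\tau}$ with $\tau\in W^{1,2}(G,\R)$ \cite{BZ}. For $g\in L^2(G)$, the Cauchy--Schwarz inequality gives
\[
 \int_{\vp^{-1}(G)}|g\circ\vp|\le\|g\|_{L^2(G)}\Big(\int_{\vp^{-1}(G)}\frac1{\det D\vp}\Big)^{1/2}.
\]
Approximating $\tau$ by smooth functions, and using that $\vp$ is Lipschitz, we get $\tau\circ\vp\in W^{1,1}(\vp^{-1}(G))$. Since $\omega=e^{i\tau\circ\vp}$, the gradient of $\tau\circ\vp$ is the smooth field $-i\bar\omega D\omega$. Hence $\omega$ has a smooth argument near $\mathcal C$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:counter}]
\emph{Step 1: Sobolev test functions.} Let $Q_M=(-M,M)^n$ with $M$ large, and put $t(z)=\min\{1,M-|z|_\infty\}$. We define a map $\vp$ in $Q_M$. Its first three components are $a+t\,u^0((x-a)/t)$ if $x\in B(a,1)$ for some $a\in2\pi\Z^3$ with $|a|_\infty\le M-2$, and $x$ otherwise. The remaining components are $z+\chi(X)\Phi(x)$, where the cut-off $\chi$ vanishes outside $Q_{M-1}$, equals $1$ in $Q_{M-5}$ and satisfies $|D\chi|\le1/4$.

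Then $\vp=\id$ on $\partial Q_M$. As $t=1$ wherever $\chi\ne0$, the matrix $D\vp$ is block triangular. Its first diagonal block is $Du^0((x-a)/t)$ or the identity, and the second has determinant in $[1/2,3/2]$. The derivative of $t\,u^0(x/t)$ with respect to $t$ is $u^0(y)-Du^0(y)y$, with $y=x/t$, and it vanishes for $|y|>1$. Hence $\fint_{Q_M}\Psi(D\vp)\le C$, uniformly in $M$. Since $\vp=U$ in $Q_{M-5}$, we also have $\fint_{Q_M}d(D\vp)\le C/M$. Letting $M\to\infty$ gives $Q_pW_{(k)}(\Id)\le C$ for all $k$.

\emph{Step 2: blow-up of Lipschitz test functions.} Suppose that the non-decreasing sequence $W_{(k)}^{qc}(\Id)$ is bounded. Extending test functions periodically, we find $\vp_k\in\mathcal L$, with $\vp_k-\id$ being $\Z^n$-periodic, such that the means of $W_{(k)}(D\vp_k)$ are bounded. By the maximal inequality, there is a Lebesgue point $X_k$ of $D\vp_k$ with
\begin{equation}\label{eq:max}
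 \fint_{B(X_k,r)}\big(\Psi(D\vp_k)+k\,d(D\vp_k)\big)\le C\quad\text{for all }r>0 .
\end{equation}
For a matrix $A$, let $A_0,\dots,A_3\in\C^n$ be the complex rows of $A-\Id$ that correspond to the four factors $\C$, and put $f_l(A)=A_l\cdot\xi_l/|\xi_l|^2$. On $K$ we have
\begin{equation}\label{eq:K}
 A_l=f_l(A)\,\xi_l,\qquad |f_l(A)|=1,\qquad f_0(A)f_1(A)f_2(A)f_3(A)=1 .
\end{equation}
The modulus of $\fint_{B(X_k,r)}f_1(D\vp_k)$ is close to $1$ for large $k$ and small $r$, and it tends to $0$ as $r\to\infty$. Choose $r_k$ at which it equals $1/2$, and set
\[
 \psi_k(X)=\frac{\vp_k(X_k+r_kX)-\vp_k(X_k)}{r_k}\in\mathcal L .
\]
By \eqref{eq:max}, a subsequence converges to some $\psi$, weakly in $W^{1,p}_{\rm loc}$ and locally uniformly, and $\dist(D\psi_k,K)\to0$ a.e. Write $f_l=f_l(D\psi)$. Then $|\fint_Bf_1|=1/2$.

\emph{Step 3: rigidity.} The first relation in \eqref{eq:K} passes to the weak limit. So $f_l\xi_l$ is a gradient, and $f_l$ is a function of $\xi_l\cdot x$ alone. If $\{i,j,m,l\}=\{0,1,2,3\}$, then on $K$
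\[
 \det(A_i,A_j,A_m)=\det(\xi_i,\xi_j,\xi_m)\,\overline{f_l(A)} ,
\]
where the determinants are formed with the first three columns, and $\det(\xi_i,\xi_j,\xi_m)=\pm1$. Minors of order three are weakly continuous because $p>3$, so these identities also pass to the limit. This gives $\bar f_l=f_if_jf_m$, and hence $|f_l|^2=f_0f_1f_2f_3$ for every $l$.

The common modulus $\varrho$ of the $f_l$ depends only on $x_1$ and also only on $x_2$, so it is constant. It satisfies $\varrho^2=\varrho^4$, and $f_1\not\equiv0$; thus $\varrho=1$. The equation
\[
 \bar f_0(-x_1-x_2-x_3)=f_1(x_1)f_2(x_2)f_3(x_3)
\]
shows, on integrating against test functions, that the $f_l$ are smooth. Taking logarithmic derivatives, we find $f_l=e^{i(\kappa x_l+a_l)}$ for $l=1,2,3$, with $\kappa\in\R$ and $a\in\R^3$. Since $|\fint_Bf_1|=1/2$, we have $\kappa\ne0$.

The weak limits $f_l$ have modulus one, so $f_l(D\psi_k)\to f_l$ strongly in $L^2_{\rm loc}$, and a.e.\ for a subsequence. The values of $f_1,f_2,f_3$ at the matrix $DU(x)$ determine $x$ modulo $2\pi\Z^3$, and $DU$ is continuous in $\mathcal O$. Therefore $D\psi_k(X)\to DU(\kappa x+a)$ a.e. It follows that $\psi(X)=\kappa^{-1}U(\kappa X+(a,0))$, up to a constant. The class $\mathcal L$ is invariant under translations and under conjugation by $X\mapsto\kappa X$, so this contradicts Lemma \ref{le:obstruction}. Hence $W_{(k)}^{qc}(\Id)\to\infty$.

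\emph{Step 4: conclusion.} Fill most of $\Om$ with finitely many small copies of a test function from Step 1, and take a constant director $\vm$. The resulting deformations equal $\id$ near $\partial\Om$, have topological image $\Om$, and converge uniformly to $\id$. So the relaxation of $I$ at $(\id,\vm\chi_\Om)$ is at most $C|\Om|$, with $C$ independent of $k$. The value of \eqref{eq:MO} at that pair is $|\Om|\,W_{(k)}^{qc}(\Id)$.
\end{proof}

For large $k$, the function $W_{(k)}^{qc}$ is itself of interest. It is continuous in $\R^{n\times n}_+$ \cite{Fonseca}, it lies between $\Psi$ and $\Psi+k$, and it is quasiconvex in Morrey's sense by the Lipschitz case of \cite[Lemma 3.3]{CD}. By Step 4, its integral is not weakly lower semicontinuous in $W^{1,p}$, although $p>n$. We do not claim that the example is frame-indifferent; that property is not among the assumptions of \cite{CD,MO}.

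\end{document}
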